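\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\nd}{\noindent}

\title{{\bf Thermodynamics at and beyond the poles of Tsallis' partition function: saturated equipartition and condensation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\nd For $0<q<1$ and linear averages, the Tsallis mean energy of $n$ classical harmonic oscillators in $\nu$ dimensions diverges once $\nu n\ge q/(1-q)$. Dimensional regularization has been used past this point, and it gives poles, negative specific heats and a maximal temperature. We determine the thermodynamics of this region for all $n$, $\nu$ and $q$. When a cut-off of arbitrary shape is removed at fixed physical temperature, the specific heat tends to $k\min\{\nu n,\,q/(1-q)\}$. No subtraction and no bound on $n$ are needed. The dimensionally regularized partition function turns out to be the leading singular term of a convergent one, also for interacting, anharmonic oscillators. It governs a condensation into the ground state, whose critical behavior we obtain, with exact amplitudes, at every pole and between the poles. The specific heat is always positive and there is no maximal temperature.

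\vskip 2mm
\nd Keywords: q-statistics, partition function, dimensional regularization, specific heat, condensation.
\end{abstract}

\section{Introduction}

\nd Tsallis' statistics \cite{tsallis} replaces the Boltzmann factor by a power law. This has made it popular in astrophysics and in high energy physics, and it also makes its phase-space integrals prone to diverge. For $n$ harmonic oscillators (HO) in $\nu$ dimensions the mean energy exists only if $\nu n<q/(1-q)$ \cite{PR,bound}.

\nd Plastino and Rocca \cite{PR} continued the partition function $Z$ analytically in $\nu$ beyond this limit. They regularized two of its poles, $q=1/2$ and $q=2/3$, for $\nu=3$. They reported a temperature-dependent classical specific heat, negative specific heats, an upper bound on the temperature, and a bound phase likened to an Einstein crystal. The same method has been applied to the ideal gas \cite{gas}, to R\'enyi's statistics \cite{renyi} and to two-body gravitation \cite{grav}. It leaves open what the continued quantities have to do with any probability distribution. Lutsko and Boon \cite{LB} considered the alternative, a cut-off, and set it aside because its shape is arbitrary.

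\vskip 3mm
\nd We answer both difficulties. Our basic result is that, at fixed physical temperature $T$, the energy and the specific heat of the HOs have limits that do not depend on the shape of the cut-off:
\begin{equation}\label{main}
U=CT,\qquad C=k\,\min\left\{\nu n,\ \frac{q}{1-q}\right\}.
\end{equation}
This holds for every $n$, $\nu$ and $0<q<1$, poles included. We then show that the regularized $Z$ of \cite{PR} is the singular part of a convergent integral, and we work out its effect on $C$. Put $\sigma=\nu n-1/(1-q)$. For oscillators with arbitrary analytic interactions and a nondegenerate ground state, confined enough for the integrals to converge, there are three zones:

\vskip 2mm
\nd (1) $\sigma<-1$. Equipartition, $C\to\nu nk$, holds as $T\to0$.

\nd (2) $\sigma>-1$, not an integer. $C$ saturates at $kq/(1-q)$ and its leading singularity is a power law.

\nd (3) $\sigma=-1,0,1,2,\dots$, the poles of $Z$ or of $ZU$. $C$ saturates at the same value, and the singularity is logarithmic, or exponential if $\sigma=0$.

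\vskip 2mm
\nd For $\sigma>0$ saturation sets in at a positive temperature $T_c$, below which the ground state carries the probability $1-T/T_c$.

\vskip 3mm
\nd Several ingredients are known. Minimizers made of a power law plus a Dirac mass are established for the free energy of fast diffusion \cite{FLST,CGV,FP}. Section 2 rederives that structure in the variables we need, by the H\"older argument familiar from moment-entropy inequalities \cite{LYZ}. The physical temperature is that of \cite{abe}, and the convergent zone has been treated with it in \cite{PB,ish1}. Ishihara \cite{ish2} found $0<(q-1)C/k<1$ as a convergence condition for escort averages with $q>1$. After $q\to1/q$ this is the strict form of our bound (\ref{bound}). The expansion technique of Section 4 is standard for Stieltjes transforms \cite{wong}. What is new, to our knowledge, is the limit (\ref{main}) in the divergent region, the identification of the regularized $Z$, and the resulting critical behavior at and between all the poles.

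\section{The oscillators' equilibrium state}

We set $k=1$, use linear averages as in \cite{PR}, and write
\begin{equation}
s=\frac1{1-q},\qquad b=s-1=\frac q{1-q},\qquad N=\nu n,\qquad \sigma=N-s .
\end{equation}
Let $dz$ be the phase-space measure, $H\ge0$ the Hamiltonian, and $\Omega(E)$ the measure of $\{H\le E\}$. In this Section we assume only that

\vskip 2mm
\nd (A) $H$ attains the value $0$, is not zero almost everywhere, and $0<\Omega(E)<\infty$ for all $E>0$;

\nd (B) $\int(1+H)^{-b}dz<\infty$.

\vskip 2mm
\nd Condition (B) holds if the phase volume is finite or if $H$ grows fast enough. For the HOs, $H=|z|^2$ on $\mathbb R^{2N}$, it holds only when $N<b$. Otherwise we include a cut-off in $dz$, to be removed in Section 3. For $a\ge b$ and $\theta>0$ define
\begin{equation}\label{zeta}
\zeta_a(\theta)=\int(\theta+H)^{-a}dz,\qquad \zeta_a'=-a\,\zeta_{a+1}.
\end{equation}
The partition function of \cite{PR} is
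\begin{equation}\label{Z}
Z=\int[1+\beta(1-q)H]^{\frac1{q-1}}dz=\theta^s\zeta_s(\theta),\qquad \theta=\frac s\beta .
\end{equation}
For the HOs without cut-off, and $a>N$, one has
\begin{equation}\label{ho}
\zeta_a(\theta)=\pi^N\,\frac{\Gamma(a-N)}{\Gamma(a)}\,\theta^{N-a}.
\end{equation}

\vskip 3mm
\nd A state is a probability measure $P=f\,dz+P_{\rm sing}$ of finite energy $U=\int H\,dP$, with $P_{\rm sing}$ singular with respect to $dz$. We check below that admitting $P_{\rm sing}$ is only a convenience. With $I=\int f^q dz$, the Tsallis and R\'enyi entropies are $S_q=s(I-1)$ and $S=s\ln I$. They have the same maximizers at fixed $U$. Since $S$ is additive, the temperature that obeys the zeroth law is given by $1/T=dS/dU$ \cite{abe}. We therefore minimize $F=U-TS$. A minimizer has the largest $S_q$ among all states of its energy.

Take any $\theta\ge0$ with $\zeta_b(\theta)<\infty$. H\"older's inequality gives
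\begin{equation}
I=\int[f(\theta+H)]^q(\theta+H)^{-q}dz\le(\theta+U)^q\,\zeta_b(\theta)^{1-q}.
\end{equation}
Thus $S\le b\ln(\theta+U)+\ln\zeta_b(\theta)$. The function $y-bT\ln y$ is smallest at $y=bT$, so that
\begin{equation}\label{Fmin}
F\ge bT-\theta-bT\ln(bT)-T\ln\zeta_b(\theta).
\end{equation}
Equality holds if and only if
\begin{equation}\label{state}
f=\frac{bT}{\zeta_b(\theta)}\,(\theta+H)^{-s},\qquad \int(\theta+H)\,dP_{\rm sing}=0 ,
\end{equation}
and then
\begin{equation}\label{U}
U=bT-\theta,\qquad S=b\ln(bT)+\ln\zeta_b(\theta).
\end{equation}
It remains to choose $\theta$ so that $P$ is normalized. The mass of $f$ is $T/\tau(\theta)$, where
\begin{equation}\label{tau}
\tau(\theta)=\frac{\zeta_b}{b\,\zeta_s}=-\frac{\zeta_b}{\zeta_b'} .
\end{equation}
Differentiating,
\begin{equation}\label{taup}
\tau'=\tau^2\,\frac{\zeta_b''}{\zeta_b}-1=\frac{1+s(R-1)}{b},\qquad R=\frac{\zeta_b\,\zeta_{s+1}}{\zeta_s^2}.
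\end{equation}
By Cauchy--Schwarz and (A), $R>1$. Hence $\tau$ increases strictly from $T_c=\tau(0^+)$ to infinity.

If $\zeta_s(0)<\infty$, then $\zeta_b(0)<\infty$ by (B), and $T_c=\zeta_b(0)/[b\zeta_s(0)]>0$. If $\zeta_s(0)=\infty$, the inequality
\[
\zeta_b(\theta)\le(\theta+\delta)\zeta_s(\theta)+\int_{H>\delta}H^{-b}dz
\]
gives $bT_c\le\delta$ for every $\delta>0$, so that $T_c=0$. We have found the equilibrium state at every temperature:

\begin{itemize}
\item For $T>T_c$ it is the q-exponential (\ref{state}), with $\theta>0$ the unique solution of $\tau(\theta)=T$.
\item For $0<T\le T_c$ one has $\theta=0$. The density (\ref{state}) has mass $T/T_c$, and the remaining mass $1-T/T_c$ sits on the ground states $\{H=0\}$.
\end{itemize}

\nd It is unique, except for the way the condensate is shared among several ground states.

\vskip 3mm
\nd Suppose that $T\le T_c$ and that only ordinary densities are allowed. Spreading the condensate uniformly over $\{H\le\delta\}$ does not lower $I$ and raises $U$ by at most $\delta$. The infimum $F_{\min}$ is therefore unchanged. For any density $f$ put $y=U/(bT)$, $u=fH/U$ and $w=H^{-b}/\zeta_b(0)$. Substitution gives
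\begin{equation}
F-F_{\min}=bT\,(y-1-\ln y)+T\,{\cal D},\qquad {\cal D}=-s\ln\int u^qw^{1-q}dz .
\end{equation}
For probability densities $u,w$ and $0<q<1$, the R\'enyi divergence obeys ${\cal D}\ge\frac q2(\int|u-w|\,dz)^2$ \cite[Theorem 31]{EH}. So $F\to F_{\min}$ forces $U\to bT$ and $u\to w$ in $L^1$. Then $f$ tends to (\ref{state}) in $L^1$ on each set $\{H>\delta\}$. Every minimizing sequence of ordinary densities thus condenses.

\section{The limitation restricts the specific heat, not the particle-number}

We differentiate (\ref{U}), taking the left derivative at $T=T_c$:
\begin{equation}\label{C}
C=\frac{dU}{dT}=
\begin{cases}
b, & T\le T_c,\\[1mm]
b-\dfrac1{\tau'(\theta)}=b-\dfrac{b}{1+s(R-1)}, & T>T_c .
\end{cases}
\end{equation}
For every system obeying (A) and (B), whatever its size, we get
\begin{equation}\label{bound}
0<C\le\frac q{1-q},
\end{equation}
with equality precisely when $T\le T_c$. In \cite{PR} the temperature is taken to be $1/\beta=\theta/s$. The corresponding specific heat is
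\begin{equation}\label{Cbeta}
C_\beta=s\,\frac{dU}{d\theta}=s\,(b\tau'-1)=s^2(R-1)=\frac{s\,C}{b-C}>0 .
\end{equation}
No cut-off can produce a negative specific heat, in either convention.

\vskip 3mm
\nd We now remove the cut-off. Let the system obey (A) only. Let $0\le\chi_\Lambda(z)\le1$ increase pointwise to $1$ as $\Lambda\to\infty$, and let each measure $\chi_\Lambda dz$ obey (A) and (B). Nothing else is asked of $\chi_\Lambda$. An index $\Lambda$ marks the quantities of the cut-off system, and $T>0$ is fixed.

Suppose first that $\int(1+H)^{-b}dz=\infty$. By monotone convergence, $\zeta_b^\Lambda(\theta)\to\infty$ for each $\theta>0$. For any $L>0$,
\begin{equation}
\zeta_s^\Lambda(\theta)\le\theta^{-s}\,\Omega(L)+\zeta_b^\Lambda(\theta)/L .
\end{equation}
Hence $\zeta_s^\Lambda/\zeta_b^\Lambda\to0$, that is, $\tau_\Lambda(\theta)\to\infty$ for each $\theta>0$. Since $\tau_\Lambda$ is increasing,
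\begin{equation}\label{Ulim}
\theta_\Lambda(T)\to0,\qquad U_\Lambda\to bT .
\end{equation}
Once $\theta_\Lambda\le1$, Eq.~(\ref{state}) on $\{\delta<H\le L\}$ and Markov's inequality on $\{H>L\}$ give
\begin{equation}
P_\Lambda(H>\delta)\le\frac{bT\,\delta^{-s}\,\Omega(L)}{\zeta_b^\Lambda(1)}+\frac{bT}{L}.
\end{equation}
Letting $\Lambda\to\infty$ and then $L\to\infty$, we find
\begin{equation}\label{freeze}
P_\Lambda(H>\delta)\to0\qquad\hbox{for every }\delta>0 .
\end{equation}
If $\theta_\Lambda=0$, then $C_\Lambda=b$. If $\theta_\Lambda>0$, then
\begin{equation}
R_\Lambda=bT\int\frac{dP_\Lambda}{\theta_\Lambda+H}\ge\frac{bT\,P_\Lambda(H\le\delta)}{\theta_\Lambda+\delta}.
\end{equation}
The right-hand side tends to $bT/\delta$, with $\delta$ arbitrary. By (\ref{C}),
\begin{equation}\label{Clim}
C_\Lambda\to b .
\end{equation}
This limit depends neither on the cut-off nor on the Hamiltonian.

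For the HOs, the case just treated is $N\ge b$. If $N<b$, dominated convergence shows that $\zeta_a^\Lambda$ tends to (\ref{ho}), uniformly on compact subsets of $\theta>0$. Then $\tau_\Lambda\to\theta/(b-N)$ and $\tau_\Lambda'\to1/(b-N)$ in the same sense. It follows that $\theta_\Lambda\to(b-N)T$, $U_\Lambda\to NT$ and $C_\Lambda\to N$. {\bf We have proved that, for all $n$, $\nu$, $q$, $T$ and all such cut-offs,}
\begin{equation}\label{law}
\lim_{\Lambda\to\infty}C_\Lambda=\lim_{\Lambda\to\infty}\frac{U_\Lambda}{T}=\min\left\{\nu n,\ \frac q{1-q}\right\}.
\end{equation}

\nd Inserting $C=N$ in (\ref{Cbeta}) gives $C_\beta=N/[q-N(1-q)]$, which is the formula of \cite{PR}. Its negative values arise from continuing the branch $C=N$ past the bound (\ref{bound}).

\nd For $N\ge b$ the parameter $\beta$ acts as a bare coupling. If it is held fixed, $U_\Lambda$ diverges. At fixed $T$ the entropy diverges too, but entropy differences converge, because $dS=C\,dT/T$ and $C$ is bounded. By (\ref{freeze}), almost all the probability collapses onto the ground state, while an ever rarer tail carries the energy $bT$. No fat-tailed distribution survives the limit, in agreement with \cite{LB}.

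\section{The analytical extension as the singular part of a convergent integral}

We return to systems obeying (A) and (B), and add a local assumption:

\vskip 2mm
\nd (C) near $E=0$ one has $d\Omega=E^{N-1}\sum_{j\ge0}h_jE^j\,dE$, a convergent series with $h_0>0$.

\vskip 2mm
\nd This covers interacting, anharmonic oscillators. Indeed, let $H$ have finitely many nondegenerate zeros in a $2N$-dimensional phase space. Let it be analytic near them and bounded away from zero elsewhere, and let any cut-off equal $1$ near them. The analytic Morse lemma gives local coordinates $y$ with $H=|y|^2$ and an analytic Jacobian. The odd terms of the Jacobian vanish on integrating over the angles. This leaves (C), with
\begin{equation}
D\equiv\Gamma(N)\,h_0=\sum_{\rm minima}\frac{(2\pi)^N}{\sqrt{\det H''}} .
\end{equation}
For the HOs, $D=\pi^N$ and $h_j=0$ for $j\ge1$.

Fix $r>0$ such that (C) holds on $[0,r]$ and $\sum|h_j|r^j<\infty$. The energies $E>r$ contribute to $\zeta_a$ a function analytic in $|\theta|<r$. The others contribute $\sum_jh_jJ_{N+j}$, where
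\begin{equation}
J_\mu=\int_0^r\frac{E^{\mu-1}\,dE}{(\theta+E)^a}.
\end{equation}
Let $0<\theta<r$. For $0<\mu<a$ we write $\int_0^r=\int_0^\infty-\int_r^\infty$ and expand the last integrand in $\theta/E$:
\begin{equation}\label{J}
J_\mu=\frac{\Gamma(\mu)\Gamma(a-\mu)}{\Gamma(a)}\,\theta^{\mu-a}+\sum_{l\ge0}\binom{-a}{l}\frac{r^{\mu-a-l}}{\mu-a-l}\,\theta^l .
\end{equation}
The left-hand side is holomorphic in ${\rm Re}\,\mu>0$. So (\ref{J}) holds for every $\mu>0$ with $\mu-a\ne0,1,2,\dots$.

Now put $\mu=a+m+\epsilon$, with $m\ge0$ an integer. With $\psi$ the digamma function,
\[
\Gamma(-m-\epsilon)=\frac{(-1)^m}{m!}\Big[-\frac1\epsilon+\psi(m+1)+O(\epsilon)\Big],\qquad
\binom{-a}{m}=\frac{(-1)^m\Gamma(a+m)}{m!\,\Gamma(a)}.
\]
The pole of the first term of (\ref{J}) cancels against that of the term $l=m$. The limit $\epsilon\to0$ is
\begin{equation}\label{Jm}
J_{a+m}=\binom{-a}{m}\theta^m\Big[\ln\frac r\theta+\psi(m+1)-\psi(a+m)\Big]+\sum_{l\ne m}\binom{-a}{l}\frac{r^{m-l}}{m-l}\,\theta^l .
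\end{equation}
We can now sum over $j$. The nonzero denominators $N+j-a-l$ stay away from zero. The binomial coefficients and the digamma functions grow at most polynomially in their indices. By the reflection formula, so does $\Gamma(N+j)\Gamma(a-N-j)$ when $N-a$ is not an integer. All the series therefore converge absolutely for $0<\theta\le r/2$, and
\begin{equation}\label{split}
\zeta_a(\theta)=A_a(\theta)+\sum_{j\ge0}h_j\,\frac{\Gamma(N+j)}{\Gamma(a)}\,G_{N+j-a}(\theta).
\end{equation}
Here $A_a$ is analytic at $\theta=0$, and
\begin{equation}
G_\lambda(\theta)=
\begin{cases}
\Gamma(-\lambda)\,\theta^\lambda, & \lambda\ne0,1,2,\dots,\\[1mm]
\dfrac{(-1)^{\lambda+1}}{\lambda!}\,\theta^\lambda\ln\theta, & \lambda=0,1,2,\dots .
\end{cases}
\end{equation}
For the HOs, with any cut-off equal to $1$ near the origin, (\ref{Z}) becomes exactly
\begin{equation}\label{ZDR}
Z=\theta^sA_s(\theta)+\frac{(\pi\theta)^N}{\Gamma(s)}\times
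\begin{cases}
\Gamma(s-N), & \sigma\ne0,1,2,\dots,\\[1mm]
\dfrac{(-1)^{p+1}}{p!}\,\ln\theta, & \sigma=p=0,1,2,\dots .
\end{cases}
\end{equation}
The upper line is the analytically extended $Z$ of \cite{PR}. The lower line gives the regularized $Z$ at every pole. For $\nu=3$ and $q=1/2,\,2/3$ it reproduces the two expressions of \cite{PR}, once $\ln\theta$ is replaced by $\ln(\pi\theta)$. That replacement only changes $A_s$ by a multiple of $\theta^p$.

\nd {\bf Apart from the factor $\theta^s$, dimensional regularization thus retains the non-analytic, cut-off independent part of a convergent partition function, and discards the analytic part.} By (\ref{split}), interactions only replace $\pi^N$ by $D$ and add higher powers of $\theta$.

\nd The maximal temperatures of \cite{PR}, $1/\beta=1/(2\pi)$ and $1/(3\pi)$, are the zeros of $\ln(\pi\theta)$. Such a zero can be put anywhere by moving a monomial between the two terms of (\ref{ZDR}). Their sum is positive for all $\beta$.

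For later use we read off from (\ref{split}) the behavior as $\theta\to0$. We write $X\sim Y$ for $X/Y\to1$.
\begin{equation}\label{lead}
\begin{array}{ll}
\zeta_a(\theta)\to\zeta_a(0)<\infty, & b\le a<N,\\[2mm]
\zeta_a(\theta)=\dfrac D{\Gamma(a)}\ln\dfrac{\theta_*}\theta+O(\theta\ln\theta),\qquad & a=N,\\[4mm]
\zeta_a(\theta)\sim D\,\dfrac{\Gamma(a-N)}{\Gamma(a)}\,\theta^{N-a}, & a>N .
\end{array}
\end{equation}
The middle line defines the constant $\theta_*>0$. In particular, $T_c>0$ if and only if $\sigma>0$.

\section{The specific heat at and between the poles}

We keep (A), (B) and (C), and study $b-C=1/\tau'(\theta)$ as $T$ decreases to $T_c$, that is, as $\theta\to0$.

\vskip 3mm
\nd For $\sigma<-1$, the last line of (\ref{lead}) applies to $\zeta_b$, $\zeta_s$ and $\zeta_{s+1}$. Eq.~(\ref{taup}) gives $\tau'\to1/(b-N)$, so that
\begin{equation}
C\to N\qquad(T\to0).
\end{equation}

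\nd For $\sigma=-1$, the first pole of $ZU$, we have $N=b$. Eqs.~(\ref{tau}), (\ref{taup}) and (\ref{lead}) give $\tau\sim\theta\ln(1/\theta)$ and $\tau'\sim\ln(1/\theta)$. Hence
\begin{equation}\label{pm1}
b-C\sim\frac1{\ln(1/T)}\qquad(T\to0),
\end{equation}
with an amplitude that does not depend on the system.

\vskip 3mm
\nd From now on $\sigma>-1$, so that $\zeta_b(0)$ is finite. For integers $m\ge\sigma$ define
\begin{equation}
\kappa=\frac D{\Gamma(b)\,\zeta_b(0)},\qquad
L_m(\theta)=
\begin{cases}
\Gamma(m-\sigma)\,\theta^{\sigma-m}, & m>\sigma,\\
\ln(1/\theta), & m=\sigma .
\end{cases}
\end{equation}
By (\ref{zeta}), $\zeta_b^{(m+1)}=(-1)^{m+1}\Gamma(s+m)\,\zeta_{s+m}/\Gamma(b)$. Then (\ref{lead}) yields
\begin{equation}\label{der}
\frac{\zeta_b^{(m+1)}}{\zeta_b}\sim(-1)^{m+1}\kappa\,L_m(\theta).
\end{equation}

\nd For $-1<\sigma<0$ we use (\ref{der}) with $m=0$ and $m=1$. This gives $1/\tau\sim\kappa\Gamma(|\sigma|)\theta^{-|\sigma|}$ and $\tau'\sim|\sigma|\tau/\theta$. Eliminating $\theta$,
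\begin{equation}
b-C\sim\frac{[\kappa\,\Gamma(|\sigma|)]^{1/|\sigma|}}{|\sigma|}\;T^{\frac1{|\sigma|}-1}\qquad(T\to0).
\end{equation}

\nd For $\sigma=0$, the first pole of $Z$, integrating $\zeta_b'=-b\zeta_s$ gives $\zeta_b=\zeta_b(0)+O(\theta\ln\theta)$. Then $1/\tau=\kappa\ln(\theta_*/\theta)+o(1)$ by (\ref{lead}), and $\tau'\sim\kappa\tau^2/\theta$ by (\ref{der}). We find an activated law,
\begin{equation}\label{p0}
b-C\sim\frac{\theta_*}{\kappa T^2}\,e^{-1/(\kappa T)}\qquad(T\to0).
\end{equation}

\vskip 3mm
\nd For $\sigma>0$ the critical temperature is positive. Put $t=1/T_c-1/T$. By (\ref{tau}), for $t>0$,
\begin{equation}\label{t}
\frac{dt}{d\theta}=(\ln\zeta_b)''=\frac{\zeta_b''}{\zeta_b}-\frac1{T^2},\qquad b-C=\frac1{T^2}\,\frac{d\theta}{dt}.
\end{equation}

\nd For $0<\sigma<1$, Eq.~(\ref{der}) gives $dt/d\theta\sim\kappa\Gamma(1-\sigma)\theta^{\sigma-1}$. Integrating, $t\sim\kappa\Gamma(1-\sigma)\theta^\sigma/\sigma$, and so $d\theta/dt\sim\theta/(\sigma t)$. The specific heat is continuous at $T_c$, with
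\begin{equation}
b-C\sim\frac1{\sigma T_c^2}\left[\frac\sigma{\kappa\,\Gamma(1-\sigma)}\right]^{1/\sigma}t^{\frac1\sigma-1}.
\end{equation}

\nd For the pole $\sigma=1$ we have $dt/d\theta\sim\kappa\ln(1/\theta)$ and $t\sim\kappa\theta\ln(1/\theta)$. Thus $\ln t\sim\ln\theta$, and
\begin{equation}\label{p1}
b-C\sim\frac1{\kappa\,T_c^2\,\ln(1/t)} .
\end{equation}

\nd For $\sigma>1$ the number $\gamma=(\ln\zeta_b)''(0)=\tau'(0)/T_c^2$ is finite and positive. The specific heat jumps:
\begin{equation}\label{jump}
C(T_c^-)-C(T_c^+)=\frac1{\gamma\,T_c^2}.
\end{equation}
To see the higher poles we must differentiate. Let $m\ge2$ be the least integer with $m\ge\sigma$. By (\ref{lead}), the first $m$ derivatives of $\zeta_b$ have finite limits at $\theta=0$. So the first $m-1$ derivatives of $t(\theta)$ have finite limits, while
\[
t^{(m)}(\theta)=\frac{\zeta_b^{(m+1)}}{\zeta_b}+O(1)\sim(-1)^{m+1}\kappa\,L_m(\theta).
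\]
Since $t'\to\gamma>0$, the first $m-1$ derivatives of the inverse function $\theta(t)$ also have finite limits, and $\theta^{(m)}=-t^{(m)}/(t')^{m+1}+O(1)$. Moreover $\theta\sim t/\gamma$, so that $L_m(\theta)\sim\gamma^{m-\sigma}L_m(t)$. We differentiate the second equation in (\ref{t}) $m-1$ times and obtain
\begin{equation}\label{high}
\frac{d^{m-1}C}{dt^{m-1}}\sim\frac{(-1)^{m+1}\kappa}{T_c^2\,\gamma^{\sigma+1}}\;L_m(t)\qquad(t\to0^+).
\end{equation}
{\bf At the pole $\sigma=p\ge2$, the $(p-1)$-th derivative of the specific heat diverges logarithmically at $T_c$, and all lower ones stay finite.} Between the poles the divergence is a power law.

\vskip 3mm
\nd This exhausts all values of $\sigma$. The exponents depend on $\sigma$ alone. For $\sigma>0$ they are those of the spherical model \cite{sph} in dimension $d=2\sigma+2$. The poles $\sigma=0$ and $\sigma=1$ correspond to its lower and upper critical dimensions.

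\section{The three-dimensional case}

We illustrate with the HOs and the sharp cut-off $H\le\Lambda$. For $a<N$,
\[
\zeta_a(0)=\frac{\pi^N\Lambda^{N-a}}{\Gamma(N)\,(N-a)} .
\]
For $\sigma>1$ this gives $R(0)=\sigma^2/(\sigma^2-1)$. We obtain
\begin{equation}\label{explicit}
\kappa=\frac{(\sigma+1)\Gamma(N)}{\Gamma(b)\,\Lambda^{\sigma+1}},\qquad
T_c=\frac{\sigma\Lambda}{b\,(\sigma+1)},\qquad
C(T_c^+)=\frac{b\,s}{\sigma^2+b},
\end{equation}
valid for $\sigma>-1$, $\sigma>0$ and $\sigma>1$, respectively. Eq.~(\ref{Jm}) with $m=0$ and $r=\Lambda$ gives $\theta_*=\Lambda e^{\psi(1)-\psi(N)}$. We now take $\nu=3$ and revisit the two poles studied in \cite{PR}.

\subsection{The pole $q=1/2$}

Here $s=2$, $b=1$ and $\sigma=p=3n-2$. For every $n$ there is a transition at
\begin{equation}
T_c=\frac{3n-2}{3n-1}\,\Lambda ,
\end{equation}
and $U=T$, $C=1$ below it. For $n=1$ we have $\kappa T_c^2=1$, and (\ref{p1}) reads $1-C\sim1/\ln(1/t)$. For $n\ge2$ the specific heat drops from $1$ to $2/(p^2+1)$. With two oscillators it drops to $2/17$, and its third derivative diverges logarithmically.

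\subsection{The pole $q=2/3$}

Here $s=3$, $b=2$ and $\sigma=p=3n-3$. For $n=1$ we have $T_c=0$, $\kappa=2/\Lambda$ and $\theta_*=\Lambda e^{-3/2}$. Eq.~(\ref{p0}) becomes
\begin{equation}
2-C\sim\frac{\Lambda^2}{2T^2}\,\exp\left(-\frac32-\frac\Lambda{2T}\right)\qquad(T/\Lambda\to0).
\end{equation}
For $n\ge2$ there is a transition at
\begin{equation}
T_c=\frac{3n-3}{2(3n-2)}\,\Lambda ,
\end{equation}
where $C$ drops from $2$ to $6/(p^2+2)$. For both values of $q$, letting $\Lambda\to\infty$ at fixed $T$ returns (\ref{law}).

\section{The quantum oscillators}

We finally show that the condensate is the classical limit of an ordinary ground-state population. Take the levels $\varepsilon j$, $0\le j\le\Lambda/\varepsilon$, with spacing $\varepsilon\propto\hbar$ and degeneracy $g_j=\binom{j+N-1}{N-1}$. The energy of a density matrix $\rho$ depends only on its diagonal in the energy basis. By strict concavity ${\rm Tr}\,\rho^q\le\sum_i\rho_{ii}^q$, with equality only for diagonal $\rho$. Sections 2 and 3 therefore apply, with $dz$ the counting measure.

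The series $\sum_jg_j(1+\varepsilon j)^{-b}$ diverges exactly when $N\ge b$. In that case (\ref{Ulim}) and (\ref{Clim}) hold for every value of $\hbar$.

Now fix $\Lambda$, let $\sigma>0$, take $T$ below the classical $T_c$ of (\ref{explicit}), and let $\varepsilon\to0$. Give each state the weight $(\pi\varepsilon)^N$, which only adds a constant to $S$. For $\theta>0$ the sums $\zeta_a^\varepsilon(\theta)$ converge, as Riemann sums, to the classical integrals. Hence $\tau_\varepsilon(\theta)\to\tau(\theta)>T$, and so $\theta_\varepsilon\to0$.

Let $a=b$ or $a=s$. Since $g_j\le Nj^{N-1}$ for $j\ge1$, the levels with $0<\varepsilon j\le\delta$ contribute $O(\delta^{N-a})$ to $\zeta_a^\varepsilon$, uniformly in $\varepsilon$ and $\theta$. The excited part of $\zeta_a^\varepsilon(\theta_\varepsilon)$ therefore tends to $\zeta_a(0)$. The ground-state term of $\zeta_b^\varepsilon$ is at most $\theta_\varepsilon\zeta_s^\varepsilon=\theta_\varepsilon\zeta_b^\varepsilon/(bT)$, a vanishing fraction of the whole. Thus $\zeta_b^\varepsilon(\theta_\varepsilon)\to\zeta_b(0)$. By (\ref{state}), the excited states have a total probability that tends to $bT\zeta_s(0)/\zeta_b(0)=T/T_c$. We conclude that
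\begin{equation}
\lim_{\hbar\to0}\ \langle0|\rho|0\rangle=1-\frac T{T_c}.
\end{equation}

\section{Conclusions}

We have treated Tsallis' oscillators for all $n$, $\nu$ and $0<q<1$, using only convergent integrals and positive probabilities. The findings of \cite{PR} are extended, and in part corrected, as follows.

\begin{itemize}
\item The bound on the number of oscillators becomes a bound on the specific heat. On removing the cut-off, $C\to k\min\{\nu n,\,q/(1-q)\}$, whatever its shape.

\item The dimensionally regularized $Z$ is the singular term of a convergent partition function. Eqs.~(\ref{split}) and (\ref{ZDR}) give it at every pole, with or without interactions.

\item The poles have a thermodynamic signature in any confined system. They are the values of $q$ at which the leading singularity of $C$ ceases to be a power law. Eqs.~(\ref{pm1}), (\ref{p0}), (\ref{p1}) and (\ref{high}) give its form and amplitude.

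\item The ``classical crystal'' has a precise counterpart. For $\nu n>1/(1-q)$ and $T<T_c$, the whole system rests in its ground state with probability $1-T/T_c$. The transition is sharp at finite $n$.

\item Negative specific heats and a maximal temperature do not occur. They appear only when the analytic term of (\ref{ZDR}) is dropped.
\end{itemize}

\nd Our results concern linear averages and Hamiltonians bounded from below. They do not cover the Newtonian potential of \cite{grav}, which has no ground state.

\end{document}
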